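\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathbb T}\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}\newcommand{\ot}{\otimes}\newcommand{\wh}{\widehat}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Cosh}{\mathrm{Cosh}}\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\ve}{\mathbf{Vect}}\newcommand{\vf}{\mathbf{vec}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
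\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tube Categories and Drinfeld Centers without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The representations of the tube category of a rigid monoidal category $\cC$ form the Drinfeld center of $\wh\cC=\Fun(\cC^\op,\cV)$. We determine what becomes of this theorem without rigidity. For every cosmos $\cV$ and every small monoidal $\cV$-category $\cC$, the center $Z(\wh\cC)$ consists of the representations of a two-leg tube category that satisfy a gluing condition, and the same holds for all relative centers. This description is sharp in two ways. First, all relative centers of $\cC$ are computed by ordinary tube categories if and only if every object of $\cC$ has both duals in $\wh\cC$. Second, over a field, the category of models of any colimit sketch is a direct factor of some $Z(\wh\cC)$. In particular $Z(\wh\cC)$ need not be a category of representations. It can lack enough projectives when $\cC$ is semisimple and symmetric, and it can be non-abelian when $\cC$ has five indecomposable objects.
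\end{abstract}

\section{Introduction}

In 1+1D topological holography a monoidal category $\cC$ records a symmetry, and its Drinfeld center $Z(\cC)$ describes the 2+1D bulk. An object of the center carries a coherent family of isomorphisms, and it is useful to trade these data for ordinary representation theory. Ocneanu's tube algebra does this for fusion categories~\cite{Ocn,PSV}, and the tube category of~\cite{HK} is its many-object form.

Lan~\cite{Lan} gave a version that needs neither finiteness nor semisimplicity. Let $\cV$ be a cosmos, that is, a bicomplete closed symmetric monoidal category, and write $\wh\cA=\Fun(\cA^\op,\cV)$. Assuming that $\cV$ is strongly concrete and that $\cC$ is rigid, he defined $\X\cC(a,b)=\int^x\cC(ax^{RR},xb)$ and proved
\begin{equation}\label{eq.lan}
Z(\cC)\hookrightarrow\wh{\X\cC}\simeq Z(\cC\hookrightarrow\wh\cC)\hookrightarrow Z(\wh\cC).
\end{equation}

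More is known in the category theory literature. Tambara~\cite{Tam}, Day and Street~\cite{DS} and L\'opez Franco~\cite{LF} described $Z(\wh\cC)$ in the rigid case; see also~\cite{DPS,Day}. Pastro and Street~\cite{PS} showed over any cosmos that $Z(\wh\cC)$ is a presheaf category whenever all the functors $x\ot-$ and $-\ot x$ have left adjoints. Thus it is already known that strong concreteness is unnecessary and that the last arrow of \eqref{eq.lan} is an equivalence. Recently Yue, Bai, Wu and Lan~\cite{YBWL} treated arbitrary monoidal $\cC$. Their theorem describes \emph{lax} module profunctors, which in the absence of duals form a larger category than the center.

One would like a tube category that computes the center with no hypothesis on $\cC$. We show that there is none, and we give the statement that holds in its place.

We work with the center $Z_\cC(\wh\cM)$ of an arbitrary small $\cC$-bimodule category $\cM$. This includes the relative center $Z(\cC\to\wh\cD)$ of any monoidal functor $\cC\to\cD$. We say that $Z_\cC(\wh\cM)$ \emph{admits a tube category} if there are a small category $\cX$, a functor $L:\cM\to\cX$, and an equivalence $Z_\cC(\wh\cM)\simeq\wh\cX$ that turns the forgetful functor into restriction along $L$. The equivalence in \eqref{eq.lan} has this form.

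In Section~\ref{sec.tube} we define a two-leg tube category $\T\cM$ and its full subcategory $\X\cM$. We call a presheaf on $\T\cM$ a \emph{cosheaf} if it satisfies a gluing condition. Our results are as follows.

\begin{theorem}\label{thm.A}
Let $\cV$ be any cosmos, $\cC$ any small monoidal $\cV$-category and $\cM$ any small $\cC$-bimodule category. Then $Z_\cC(\wh\cM)\simeq\Cosh(\T\cM)$ as $\cV$-categories. In particular,
\[
Z(\cC)\hookrightarrow\Cosh(\T\cC)\simeq Z(\cC\hookrightarrow\wh\cC)\simeq Z(\wh\cC),
\]
and the composite is braided and fully faithful. If $\cC$ is rigid, then $\Cosh(\T\cC)\simeq\wh{\X\cC}$, and we recover \eqref{eq.lan}.
\end{theorem}

\begin{theorem}\label{thm.B}
For any cosmos $\cV$ and any small monoidal $\cV$-category $\cC$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every object of $\cC$ has a left and a right dual in $\wh\cC$.
\item[(b)] For every small bimodule category $\cM$, the restriction functor $\Cosh(\T\cM)\to\wh{\X\cM}$ is an equivalence.
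\item[(c)] For every small bimodule category $\cM$, the center $Z_\cC(\wh\cM)$ admits a tube category.
\item[(d)] For every fully faithful monoidal functor $\cC\to\cD$ with $\cD$ small, $Z(\cC\to\wh\cD)$ admits a tube category.
\end{enumerate}
\end{theorem}

For an additive, idempotent complete linear category, (a) just says that $\cC$ is rigid. The third theorem concerns the Drinfeld center itself.

\begin{theorem}\label{thm.C}
\begin{enumerate}
\item For every cosmos whose unit is not initial, there is a small monoidal category $\cD$ such that $Z(\wh\cD)$ admits no tube category.
\item Let $\cV=\ve$ over any field $k$. The category of cosheaves on any colimit sketch (Definition~\ref{def.sketch}) is a direct factor of $Z(\wh\cC)$ for some small monoidal category $\cC$ with finite-dimensional hom spaces and $\mathrm{End}(\one)=k$.
\item Over any field there is a semisimple symmetric $\cC$ for which $Z(\wh\cC)$ does not have enough projectives. There is also a $\cC$ with five indecomposable objects and finite-dimensional hom spaces for which $Z(\wh\cC)$ is not abelian. Neither center is equivalent to a presheaf category.
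\end{enumerate}
\end{theorem}

By Theorem~\ref{thm.A} every center is a category of cosheaves. Part (2) therefore shows that this description is optimal: a property of linear categories that passes to direct factors holds for all the centers $Z(\wh\cC)$ exactly when it holds for all categories of cosheaves.

The category $\T\cC$ is the double of Pastro and Street, and the proof of Theorem~\ref{thm.A} adapts their argument, with a gluing condition that needs no adjoints. The implications starting from (a) in Theorem~\ref{thm.B} combine known arguments. The main new work is the converse (d)$\Rightarrow$(a) and Theorem~\ref{thm.C}. The closest converse we know is L\'opez Franco's characterization of duals by the theorem of Hopf modules~\cite{LF}.

Two limitations should be kept in mind. Rigidity is not necessary for the single center $Z(\wh\cC)$ to admit a tube category, as~\cite{PS} shows. Also, (c) and (d) ask for equivalences compatible with the forgetful functor, and we do not know whether Theorem~\ref{thm.B} remains true without this requirement. Theorem~\ref{thm.C}(3) makes no such requirement.

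Section~\ref{sec.pre} fixes notation, and Section~\ref{sec.tube} constructs $\T\cM$. Theorems~\ref{thm.A} and~\ref{thm.B} are proved in Sections~\ref{sec.equ} and~\ref{sec.rigid}. The first part of Theorem~\ref{thm.C} is Corollary~\ref{cor.anyV}, and the other two parts are proved in Section~\ref{sec.univ}.

\section{Preliminaries}\label{sec.pre}

Fix a cosmos $\cV$ with unit $I$ and initial object $\varnothing$. Categories, functors, natural transformations and (co)limits are $\cV$-enriched in the sense of~\cite{Kel}. A formula written with elements of hom objects stands for the morphism of $\cV$ that it describes, and a morphism out of a coend is specified on the coprojections.

Throughout, $\cC$ is a small monoidal category with unit $\one$, and $\cM$ is a small $\cC$-bimodule category. By coherence we treat both as strict, and we write tensor products and actions by juxtaposition. Thus $xf$ means $\id_x\ot f$. As in~\cite{Lan}, duals come with morphisms
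\[
\ev:x^Lx\to\one,\quad\coev:\one\to xx^L,\qquad\ev:xx^R\to\one,\quad\coev:\one\to x^Rx.
\]

We identify a small category $\cA$ with the representables in $\wh\cA$. For cocomplete $\cE$, restriction is an equivalence from cocontinuous functors $\wh\cA\to\cE$ to functors $\cA\to\cE$~\cite[Theorem 4.51]{Kel}. The same holds in several variables~\cite{IK}. Hence $\wh\cC$ is monoidal under Day convolution and $\wh\cM$ is a $\wh\cC$-bimodule, with all products cocontinuous in each variable. For $x\in\cC$ and $F\in\wh\cM$,
\[
(xF)(a)=\int^b\cM(a,xb)\ot F(b),\qquad(Fx)(a)=\int^b\cM(a,bx)\ot F(b).
\]

\begin{definition}[Center]
An object of $Z_\cC(\wh\cM)$ is a presheaf $F\in\wh\cM$ together with a \emph{half-braiding}. This is a family of isomorphisms $\gamma_x:Fx\to xF$, natural in $x\in\cC$, such that
\[
\gamma_{xy}=(x\gamma_y)\circ(\gamma_xy).
\]
In particular $\gamma_\one=\id$. The hom object from $F$ to $G$ is the equalizer of the two maps $\wh\cM(F,G)\rightrightarrows\int_x\wh\cM(Fx,xG)$ given by the half-braidings. We call morphisms of $Z_\cC(\wh\cM)$ \emph{central}, and write $U:Z_\cC(\wh\cM)\to\wh\cM$ for the forgetful functor.
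\end{definition}

The functor $U$ is conservative. Since the actions are cocontinuous, $Z_\cC(\wh\cM)$ is cocomplete and $U$ preserves colimits. The next two lemmas are standard; for the first see~\cite{DPS,PS}.

\begin{lemma}\label{lem.dense}
Restriction of half-braidings is an equivalence $Z(\wh\cC)\simeq Z_\cC(\wh\cC)=Z(\cC\hookrightarrow\wh\cC)$. The Yoneda embedding induces a braided fully faithful functor $Z(\cC)\to Z(\wh\cC)$.
\end{lemma}

\begin{proof}
The functors $H\mapsto FH$ and $H\mapsto HF$ are cocontinuous. A natural isomorphism between their restrictions to $\cC$ therefore extends uniquely to $\wh\cC$. The half-braiding equation and the centrality of a morphism can be tested on representables for the same reason. The last assertion follows because the Yoneda embedding is monoidal and fully faithful, and both braidings are given by the half-braidings.
\end{proof}

\begin{lemma}\label{lem.rec}
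Let $\cZ$ be cocomplete, and let $U:\cZ\to\wh\cA$ be conservative and cocontinuous, with left adjoint $\Phi$. Let $\cX$ have the objects of $\cA$ and the hom objects $\cX(a,b)=\cZ(\Phi a,\Phi b)\cong(U\Phi b)(a)$. Then $\cZ\simeq\wh\cX$, and $U$ becomes restriction along $\cA\to\cX$.
\end{lemma}

\begin{proof}
The functors $\cZ(\Phi a,-)\cong(U-)(a)$ are cocontinuous and jointly conservative. So the objects $\Phi a$ form a strong generator of small projectives. A cocomplete category with such a generator is the category of presheaves on it~\cite[Theorem 5.26]{Kel}.
\end{proof}

\begin{remark}\label{rem.adj}
It follows that $Z_\cC(\wh\cM)$ admits a tube category if and only if $U$ has a left adjoint. In that case $Z_\cC(\wh\cM)$ is complete and $U$ preserves limits.
\end{remark}

\begin{definition}[Cosheaf]\label{def.sketch}
A \emph{weight} on a small category $\cA$ is a functor $W:\cA\to\cV$. For $F\in\wh\cA$ put $W\ot_\cA F=\int^aW(a)\ot F(a)$. A \emph{colimit sketch} $(\cA,\Sigma)$ is a small category with a set $\Sigma$ of morphisms of weights. Its \emph{cosheaves} are the $F\in\wh\cA$ such that $\sigma\ot_\cA F$ is invertible for all $\sigma\in\Sigma$. They form a full subcategory $\Cosh(\cA,\Sigma)\subset\wh\cA$.
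\end{definition}

\section{Open bonds and the tube category $\T\cM$}\label{sec.tube}

In~\cite{Lan} a morphism of the tube category is a local tensor whose physical bond has been closed up. Closing it requires bending a line, and hence a dual. Without duals we cut the tube along a second leg, and keep the lines on the two sides of the hole separate.

\begin{definition}[Tube category]\label{def.tube}
The objects of $\T\cM$ are the pairs $(a,u)$ with $a\in\cM$ and $u\in\cC$. The hom objects are
\[
\T\cM\big((a,u),(b,v)\big)=\int^{x,y\in\cC}\cM(a,xby)\ot\cC(xvy,u).
\]
Identities are given by $x=y=\one$. The composite of $(f:a\to xby,\ g:xvy\to u)$ with $(f':b\to x'cy',\ g':x'wy'\to v)$ is
\[
\big((xf'y)\circ f,\ g\circ(xg'y)\big),
\]
in the component indexed by $(xx',y'y)$.

We write $\X\cM$ for the full subcategory on the objects $(a,\one)$. The components with $x=y=\one$ give a functor $L:\cM\to\X\cM$.
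\end{definition}

\begin{remark}\label{rem.lan}
Suppose that $\cC$ is rigid. Then $\cC(xy,\one)\cong\cC(y,x^R)$, and the Yoneda lemma gives
\[
\X\cM(a,b)\cong\int^x\cM(a,xbx^R)\cong\int^x\cM(ax^{RR},xb).
\]
Under this isomorphism the composite of $h:ax^{RR}\to xb$ and $h':by^{RR}\to yc$ is $(xh')\circ(hy^{RR})$. So $\X\cC$ is the tube category of~\cite{Lan}.
\end{remark}

A \emph{lax bimodule functor} $P:\cC\to\wh\cM$ is a functor $u\mapsto P_u$ with morphisms $s_{x,v,y}:xP_vy\to P_{xvy}$, natural in all three variables, such that
\begin{equation}\label{eq.lax}
s_{\one,v,\one}=\id,\qquad s_{x,x'vy',y}\circ(x\,s_{x',v,y'}\,y)=s_{xx',v,y'y}.
\end{equation}
These objects, also called Tambara modules, form a category $\Lax(\cC,\wh\cM)$. The following lemma is due to~\cite{PS} for $\cM=\cC$, and is a case of the theorem of~\cite{YBWL} in general.

\begin{lemma}\label{lem.lax}
There is an equivalence $\wh{\T\cM}\simeq\Lax(\cC,\wh\cM)$ under which $P(a,u)=P_u(a)$.
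\end{lemma}

\begin{proof}
By the Yoneda lemma, a lax bimodule structure on a functor $P:\cC\to\wh\cM$ is an algebra structure for the monad
\[
(TP)_u=\int^{x,v,y}\cC(xvy,u)\ot xP_vy
\]
on $\Fun(\cC,\wh\cM)=\wh{\cM\ot\cC^\op}$. This monad is cocontinuous, so Lemma~\ref{lem.rec} applies to its algebras. On the representable $P_w=\cC(v,w)\ot b$ we get $(TP)_u(a)=\T\cM((a,u),(b,v))$. The multiplication of $T$ gives the composition of Definition~\ref{def.tube}.
\end{proof}

\begin{definition}[Gluing condition]
A presheaf $P$ on $\T\cM$ is a \emph{cosheaf} if for every $u\in\cC$ the \emph{gluing maps}
\[
\lambda_u=s_{u,\one,\one}:uP_\one\to P_u,\qquad\rho_u=s_{\one,\one,u}:P_\one u\to P_u
\]
are invertible. The cosheaves form a full subcategory $\Cosh(\T\cM)\subset\wh{\T\cM}$.
\end{definition}

This is an instance of Definition~\ref{def.sketch}. Indeed, $\lambda_u$ evaluated at $a$ is obtained by tensoring $P$ with the morphism of weights
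\[
\int^b\cM(a,ub)\ot\T\cM\big((b,\one),-\big)\longrightarrow\T\cM\big((a,u),-\big),
\]
and similarly for $\rho_u$. Pictorially, a state with open bond $u$ must come from a state with empty bond by laying a line $u$ beside it, and one may use either side.

\section{The equivalence with the center}\label{sec.equ}

\begin{theorem}\label{thm.equ}
There is an equivalence $Z_\cC(\wh\cM)\simeq\Cosh(\T\cM)$ under which $U$ becomes $P\mapsto P_\one$.
\end{theorem}

\begin{proof}
For $(F,\gamma)\in Z_\cC(\wh\cM)$ define
\[
P^F_u=uF,\qquad s_{x,v,y}=xv\gamma_y:xvFy\to xvyF.
\]
The half-braiding equation gives \eqref{eq.lax}. Here $\lambda_u=\id$ and $\rho_u=\gamma_u$, so $P^F$ is a cosheaf.

A natural transformation $f:P^F\to P^G$ commutes with the maps $\lambda_u$ exactly when $f_u=uf_\one$ for all $u$. It then commutes with the $\rho_u$ exactly when $f_\one$ is central, and in that case it commutes with every $s_{x,v,y}$. So morphisms $P^F\to P^G$ correspond bijectively to central morphisms $F\to G$.

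The construction commutes with copowers by objects $K\in\cV$. A map from $K$ to a hom object is a morphism out of a copower. Applying the bijection to morphisms $K\ot F\to G$ therefore shows that $F\mapsto P^F$ is a fully faithful $\cV$-functor.

Now let $P$ be any cosheaf. Put $F=P_\one$ and $\gamma_x=\lambda_x^{-1}\rho_x$. The following are special cases of \eqref{eq.lax}:
\begin{gather*}
s_{x,y,\one}\circ(x\lambda_y)=\lambda_{xy},\qquad s_{\one,x,y}\circ(\rho_xy)=\rho_{xy},\\
s_{x,y,\one}\circ(x\rho_y)=s_{x,\one,y}=s_{\one,x,y}\circ(\lambda_xy).
\end{gather*}
They give
\begin{align*}
\lambda_{xy}\circ(x\gamma_y)\circ(\gamma_xy)
&=s_{x,y,\one}\circ(x\rho_y)\circ(\gamma_xy)\\
&=s_{\one,x,y}\circ(\lambda_xy)\circ(\gamma_xy)
=s_{\one,x,y}\circ(\rho_xy)=\rho_{xy}.
\end{align*}
Hence $\gamma$ is a half-braiding. Moreover,
\[
s_{x,v,y}\circ(x\lambda_vy)=s_{xv,\one,y}=s_{xv,y,\one}\circ(xv\rho_y)=\lambda_{xvy}\circ(xv\gamma_y),
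\]
so $\lambda:P^F\to P$ is an isomorphism of lax bimodule functors. Thus $F\mapsto P^F$ is essentially surjective.
\end{proof}

When duals exist the gluing condition is automatic. The argument is the familiar one~\cite{PS,DSS}, applied to duals in $\wh\cC$.

\begin{proposition}\label{prop.dual}
Suppose that every object of $\cC$ has both duals in $\wh\cC$. Then every presheaf on $\T\cM$ is a cosheaf, and restriction $\wh{\T\cM}\to\wh{\X\cM}$ is an equivalence.
\end{proposition}

\begin{proof}
Extend a lax bimodule functor $P$ cocontinuously to $\wh\cC$. The maps $s$ extend in all three variables, and \eqref{eq.lax} continues to hold. Define
\[
t:P_x\xrightarrow{\coev\,P_x}xx^LP_x\xrightarrow{x\,s_{x^L,x,\one}}xP_{x^Lx}\xrightarrow{xP_\ev}xP_\one.
\]
By \eqref{eq.lax} and the naturality of $s$,
\[
\lambda_x\circ t=P_{(x\,\ev)\circ(\coev\,x)}=\id,\qquad t\circ\lambda_x=\big((x\,\ev)\circ(\coev\,x)\big)P_\one=\id.
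\]
The mirror argument with $x^R$ inverts $\rho_x$.

Since $P_u\cong uP_\one$ naturally in $P$, restriction to $\X\cM$ is conservative. Its left adjoint is Kan extension along a full inclusion, so the unit of the adjunction is invertible. By a triangle identity and conservativity, so is the counit.
\end{proof}

Theorem~\ref{thm.A} follows from Theorem~\ref{thm.equ}, Lemma~\ref{lem.dense}, Proposition~\ref{prop.dual} and Remark~\ref{rem.lan}. The image of $Z(\cC)$ consists of the cosheaves $P$ with $P_\one$ representable.

\begin{remark}
For $\cM=\cC$, the functor $F\mapsto P^F$ is a form of the Cayley functor of~\cite{PS}, which Stroi\'nski~\cite{Str} extended to non-closed categories. The tensor product of the center is contraction of the open bond, since $\int^vP^G(a,v)\ot P^F(v,u)\cong(uFG)(a)=P^{FG}(a,u)$.
\end{remark}

\begin{remark}
Suppose that $a\mapsto ua$ and $a\mapsto au$ have left adjoints on $\cM$ for all $u$. Then the gluing maps are induced by morphisms of $\T\cM$, and inverting these morphisms produces a tube category. For $\cM=\cC$ this is the theorem of Pastro and Street quoted in the introduction.
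\end{remark}

\section{The necessity of rigidity}\label{sec.rigid}

We construct one monoidal category that detects the duals of $\cC$. It contains a tower of central objects whose limit can be central only if the duals exist.

\begin{definition}[Test category]
Let $\cM_\cC$ be the category with objects $\pr pq$ for $p,q\in\cC$, and $(c,i)$ for $c\in\cC$ and $i\in\mathbb N$. Its hom objects are
\begin{align*}
\cM_\cC(\pr pq,\pr{p'}{q'})&=\cC(p,p')\ot\cC(q,q'),\\
\cM_\cC(\pr pq,(d,j))&=\cC(pq,d),\\
\cM_\cC((c,i),(d,j))&=\cC(c,d)\quad\text{if }i\ge j,
\end{align*}
and $\varnothing$ in all other cases. Composition is induced by that of $\cC$. It is a $\cC$-bimodule by
\[
x\pr pq y=\pr{xp}{qy},\qquad x(c,i)y=(xcy,i).
\]

Let $\{*\}$ be the terminal $\cV$-category, and let $\cD_\cC$ be the coproduct $\cC\sqcup\cM_\cC\sqcup\{*\}$. Its tensor product is given by the product of $\cC$ and the two actions on $\cM_\cC$. On every other pair of summands it is the unique functor to $\{*\}$.
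\end{definition}

On any triple of summands, associativity either is an axiom of $\cC$ or $\cM_\cC$, or compares two functors to the terminal category. So $\cD_\cC$ is monoidal, and $\cC$ is a full monoidal subcategory of it.

\begin{theorem}\label{thm.test}
Let $\cD=\cD_\cC$. If either $Z(\cC\to\wh\cD)$ or $Z(\wh\cD)$ admits a tube category, then every object of $\cC$ has both duals in $\wh\cC$.
\end{theorem}

\begin{proof}
Put $e_i=(\one,i)$. The functors $d\mapsto e_id$ and $d\mapsto de_i$ on $\cD$ coincide: both send $d\in\cC$ to $(d,i)$ and all other objects to $*$. So $e_i$ carries the identity half-braiding. The morphisms $e_{i+1}\to e_i$ given by $\id_\one$ are central, and we obtain a tower
\[
\cdots\to e_2\to e_1\to e_0
\]
in each of the two centers. Let $X$ be its limit in $\wh\cD$. By Remark~\ref{rem.adj}, $X$ has a half-braiding $\gamma$ for which the projection $\pi:X\to e_0$ is central. Thus
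\begin{equation}\label{eq.central}
(x\pi)\circ\gamma_x=\pi x\qquad(x\in\cC).
\end{equation}

Limits of presheaves are computed objectwise. We have $\cD((c,j),e_i)=\varnothing$ as soon as $i>j$. Hence
\[
X\pr pq=\cC(pq,\one),\qquad X(d)=\varnothing\ \text{ for all other objects }d.
\]
Let $\cN\cong\cC\ot\cC$ be the full subcategory on the objects $\pr pq$. All hom objects from an object outside $\cN$ to an object of $\cN$ are $\varnothing$. So $X$ is the left Kan extension of its restriction to $\cN$. As $\cN$ is a sub-bimodule, $Xx$ and $xX$ may be computed within $\cN$:
\[
(Xx)\pr pq=\int^c\cC(q,cx)\ot\cC(pc,\one),\qquad
(xX)\pr pq=\int^c\cC(p,xc)\ot\cC(cq,\one).
\]
The maps $\pi x$ and $x\pi$ from these objects to $\cD(\pr pq,(x,0))=\cC(pq,x)$ are, respectively,
\[
(f,g)\mapsto(gx)\circ(pf),\qquad(f,g)\mapsto(xg)\circ(fq).
\]

Take $\pr pq=\pr\one x$. The pair $(\id_x,\id_\one)$ in the component $c=\one$ defines a morphism $I\to(Xx)\pr\one x$, which $\pi x$ sends to $\id_x$. Applying $\gamma_x$ and using \eqref{eq.central}, we obtain
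\[
\eta:I\to\int^c\cC(\one,xc)\ot\cC(cx,\one)
\]
which $x\pi$ sends to $\id_x$.

Let $x^\vee\in\wh\cC$ be the presheaf $c\mapsto\cC(cx,\one)$, and let $\varepsilon:x^\vee x\to\one$ be the evaluation. The coend above is $(xx^\vee)(\one)=\wh\cC(\one,xx^\vee)$, so $\eta$ is a morphism $\one\to xx^\vee$. On this coend, $x\pi$ is the map $h\mapsto(x\varepsilon)\circ(hx)$, as one sees on each coprojection. Therefore
\begin{equation}\label{eq.snake}
(x\varepsilon)\circ(\eta x)=\id_x.
\end{equation}

For the second zigzag identity, note that $h\mapsto\varepsilon\circ(hx)$ is an isomorphism $\wh\cC(H,x^\vee)\cong\wh\cC(Hx,\one)$. This holds for representable $H$ by the definition of $x^\vee$, and both sides take colimits in $H$ to limits. For $h=(\varepsilon x^\vee)\circ(x^\vee\eta)$, the interchange law and \eqref{eq.snake} give
\[
\varepsilon\circ(hx)=\varepsilon\circ(x^\vee x\varepsilon)\circ(x^\vee\eta x)=\varepsilon.
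\]
Hence $h=\id$, and $x^\vee$ is a left dual of $x$.

Finally take $\pr pq=\pr x\one$. Now $(\id_x,\id_\one)$ defines $I\to(xX)\pr x\one$, which $x\pi$ sends to $\id_x$. Applying $\gamma_x^{-1}$ gives a morphism $I\to\int^c\cC(\one,cx)\ot\cC(xc,\one)$ which $\pi x$ sends to $\id_x$. The mirror image of the preceding argument shows that $c\mapsto\cC(xc,\one)$ is a right dual of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Proposition~\ref{prop.dual} gives (a)$\Rightarrow$(b). Theorem~\ref{thm.equ} gives (b)$\Rightarrow$(c), with the functor $L:\cM\to\X\cM$. Condition (d) is a special case of (c), and Theorem~\ref{thm.test} gives (d)$\Rightarrow$(a).
\end{proof}

\begin{remark}
If $x\in\cC$ has a left dual in $\wh\cC$, then $\wh\cC(x^L,-)\cong\wh\cC(\one,x-)$ is cocontinuous. For $\cV=\ve$ this makes $x^L$ a summand of a finite sum of representables, and likewise for $x^R$. So in the linear case (a) says that the additive idempotent completion of $\cC$ is rigid.
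\end{remark}

\begin{corollary}\label{cor.anyV}
If $I$ is not initial, there is a small monoidal $\cV$-category $\cD$ such that $Z(\wh\cD)$ admits no tube category.
\end{corollary}

\begin{proof}
Let $\cC$ have objects $x^n$ for $n\ge0$, with $\cC(x^m,x^n)$ equal to $I$ if $m=n$ and to $\varnothing$ otherwise. A left dual of $x$ would be the presheaf $c\mapsto\cC(cx,\one)=\varnothing$. The zigzag identity would then make $I=\cC(x,x)$ a retract of $\varnothing$, hence initial. So $x$ has no left dual, and Theorem~\ref{thm.test} applies to $\cD=\cD_\cC$.
\end{proof}

\section{The realization of cosheaves in the center}\label{sec.univ}

From now on $\cV=\ve$ over a field $k$, and $\vf$ is a skeleton of the category of finite-dimensional spaces. A \emph{direct factor} of a linear category $\cZ$ is a category $\cE$ with $\cZ\simeq\cE\times\cE'$ for some $\cE'$. We also write $k$ for the linear category with one object and endomorphism ring $k$. Coproducts of linear categories have zero hom spaces between different summands.

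Let $\cA$ and $\cJ$ be small linear categories, and let $f,g:\cA\ot\cJ\to\vf$ be linear functors. For $F\in\wh\cA$ define $f_*F:\cJ\to\ve$ by
\[
(f_*F)(j)=f(-,j)\ot_\cA F,
\]
and define $g_*F$ in the same way. Let $\cE(f,g)$ be the category of pairs $(F,\theta)$ with $\theta:f_*F\to g_*F$ a natural isomorphism.

\begin{definition}
Let $\cC(f,g)=k\sqcup\cA\sqcup\cJ\sqcup\vf$. The object of the first summand is a strict unit $\one$. For $a\in\cA$ and $j\in\cJ$ put
\[
aj=f(a,j)\in\vf,\qquad ja=g(a,j)\in\vf.
\]
Every other product of two non-unit objects is the zero object of $\vf$.
\end{definition}

Any product of three non-unit objects is zero, so $\cC(f,g)$ is strict monoidal. If $f=g$, identity morphisms give it a symmetry.

\begin{proposition}\label{prop.factor}
For $\cC=\cC(f,g)$, the category $\cE(f,g)$ is a direct factor of $Z(\wh\cC)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.dense} we need only consider half-braidings with objects of $\cC$. We have
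\[
\wh\cC\simeq\ve\times\wh\cA\times\wh\cJ\times\ve.
\]
For $H\in\wh\cC$, write $H_\one$ and $H_\cA$ for the first two components. Let $\pi:H\to H$ be the projection onto $H_\cA$.

We claim that $\pi$ commutes with any half-braiding $\gamma$ on $H$. This is clear for $\gamma_\one=\id$. If $x$ lies in $\cA$ or in $\vf$, then $H_\cA x=0=xH_\cA$, so $\pi x$ and $x\pi$ both vanish. If $j\in\cJ$, then
\[
Hj=(H_\one\ot j)\oplus(f_*H_\cA)(j),\qquad jH=(H_\one\ot j)\oplus(g_*H_\cA)(j).
\]
In both sums the first term lies in the factor $\wh\cJ$ and the second lies in the last factor $\ve$. So $\gamma_j$ is block diagonal. The maps $\pi j$ and $j\pi$ are the projections onto the second terms, which proves the claim.

Thus $\pi$ is an idempotent natural endomorphism of the identity functor of $Z(\wh\cC)$. It splits $Z(\wh\cC)$ as the product of the full subcategories on which $\pi=\id$ and on which $\pi=0$.

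Suppose $\pi=\id$, so that $H=H_\cA$. Then $Hx=0=xH$ for every non-unit $x\notin\cJ$. Also $Hxy=0=xyH$ for all non-unit $x$ and $y$. A half-braiding on $H$ is therefore just a natural isomorphism $f_*H\to g_*H$, subject to no equation. So the first factor is $\cE(f,g)$.
\end{proof}

Presheaf categories are abelian and have enough projectives, and both properties pass to direct factors. The next two examples therefore prove Theorem~\ref{thm.C}(3). Adjoining direct sums to $\cC$ does not change $\wh\cC$.

\begin{example}[A semisimple symmetric category]
Let $\cA$ be a coproduct of copies of $k$ indexed by $\mathbb N$, let $\cJ=k$, and let $f=g$ take the value $k$ on all objects. Then $\cC(f,g)$ is semisimple and symmetric. An object of $\cE(f,g)$ is an $\mathbb N$-graded vector space with a linear automorphism $\theta$, which need not preserve degrees.

Let $S=k$, placed in degree $0$, with $\theta=\id$. For $n\ge1$ let $Y_n$ have a basis $p,q$ with
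\[
\deg p=0,\quad\deg q=n,\qquad\theta p=p+q,\quad\theta q=q.
\]
Sending $p\mapsto1$ and $q\mapsto0$ gives an epimorphism $Y_n\to S$.

Suppose that $P$ is projective and $\phi:P\to S$ is nonzero. Choose $\xi\in P$ of degree $0$ with $\phi(\xi)=1$. A lift of $\phi$ to $Y_n$ sends $\xi$ to $p$, and hence $\theta\xi$ to $p+q$. So $\theta\xi$ has a nonzero component in degree $n$ for every $n\ge1$, which is impossible in a direct sum. Hence $S$ is not a quotient of a projective object.
\end{example}

\begin{example}[A finite category]
Let $\cA$ be the linear category generated by one arrow $a_0\to a_1$. Let $\cJ=k$ and $g=0$, and let $f(a_0)=k$ and $f(a_1)=0$. Then $\cC(f,g)$ has five indecomposable objects.

A presheaf on $\cA$ is a linear map $F(a_1)\to F(a_0)$, and $f_*F$ is its cokernel. So $\cE(f,g)$ is the category of surjective linear maps. A morphism in it is determined by its component at $a_1$. The morphism $(k\xrightarrow{\id}k)\to(k\to0)$ that is the identity at $a_1$ is therefore both monic and epic. It is not invertible, so $\cE(f,g)$ is not abelian.
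\end{example}

To realize an arbitrary sketch we must make its weights take values in $\vf$. Call a weight \emph{finite} if all its values are finite-dimensional. Finite weights are closed under finite colimits.

\begin{lemma}\label{lem.finite}
For every colimit sketch $(\cA,\Sigma)$ there is a sketch $(\cA',\Sigma')$ with an equivalent category of cosheaves, such that $\cA'$ has finite-dimensional hom spaces and all weights occurring in $\Sigma'$ are finite.
\end{lemma}

\begin{proof}
\emph{Reduction to sums and cokernels.} For each weight $W$ occurring in $\Sigma$, choose an exact sequence $P_1\to P_0\to W\to0$ in which $P_0$ and $P_1$ are given as direct sums of representable weights $\cA(a,-)$. Let $\cK$ be the small linear category whose objects are
\begin{itemize}
\item the representable weights,
\item the weights $W$, $P_0$ and $P_1$, and
\item a separate copy of each summand of each chosen sum.
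\end{itemize}
Its morphisms are the morphisms of weights.

A linear functor $R:\cK\to\ve$ restricts to a presheaf $F(a)=R(\cA(a,-))$. There is a canonical map $v\ot_\cA F\to R(v)$, natural in $v\in\cK$ and invertible on representables. It is invertible for all $v$ exactly when $R$ preserves the chosen sums and cokernels. Hence $\Cosh(\cA,\Sigma)$ is equivalent to the category of linear functors $R:\cK\to\ve$ that invert $\Sigma$ and preserve the chosen sums and cokernels.

\emph{The category $\cA'$.} Let $Q$ be the following ordinary category. Its objects are the objects of $\cK$, together with a symbol $[\alpha]$ for each morphism $\alpha:v\to w$ of $\cK$. Its only non-identity morphisms are two arrows $v\to[\alpha]\leftarrow w$ for each $\alpha$.

Let $\cA'$ be the linearization of $Q^\op$. Its hom spaces have dimension at most $2$, and a presheaf on it is a functor $R:Q\to\ve$. For $q\in Q$, the weight $E_q=k\,Q(-,q)$ is finite and satisfies $E_q\ot_{\cA'}R=R(q)$. We put four families of morphisms into $\Sigma'$.

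(i) For each $\alpha:v\to w$, take the morphism $E_w\to E_{[\alpha]}$ induced by the second arrow. Presheaves inverting these are equivalent to families of spaces $R(v)$ and linear maps $R_\alpha:R(v)\to R(w)$, with no relations imposed. From now on we consider only such $R$.

(ii) Consider a cospan $E_v\to B\leftarrow E_w$ of finite weights whose right leg becomes invertible after tensoring with any such $R$. It \emph{represents} a linear map $R(v)\to R(w)$. The maps $R_\alpha$ and the identities are represented. Composites and linear combinations of represented maps are represented too, by taking pushouts.

A represented map vanishes exactly when $B\to\mathrm{coker}(E_v\to B)$ becomes invertible. We include this morphism for each of the maps
\[
R_{\beta\alpha}-R_\beta R_\alpha,\qquad R_{\id}-\id,\qquad R_{\alpha+t\beta}-R_\alpha-tR_\beta\quad(t\in k).
\]
We also include $E_v\to E_{[\sigma]}$ for each $\sigma:v\to w$ in $\Sigma$. These conditions say that $R$ is a linear functor on $\cK$ that inverts $\Sigma$.

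(iii) For a chosen cokernel sequence $u\xrightarrow{\alpha}v\xrightarrow{\beta}w$, let $B$ be the pushout of $E_{[\alpha]}\leftarrow E_v\to E_{[\beta]}$. Take
\[
\mathrm{coker}(E_u\to E_{[\alpha]})\longrightarrow\mathrm{coker}(E_u\to B).
\]
Given (i) and (ii), tensoring with $R$ turns this into the comparison map $\mathrm{coker}\,R_\alpha\to R(w)$.

(iv) For a chosen sum with injections $\iota_i:v_i\to w$, we use the separate copies $v_i$, so that these objects are distinct from each other and from $w$. Let $B$ be the wide pushout of the morphisms $E_w\to E_{[\iota_i]}$. Its value is $k$ at $w$, at each $v_i$ and at each $[\iota_i]$, and is zero elsewhere. Thus both $\bigoplus_iE_{v_i}$ and $B$ are finite. Take the morphism $\bigoplus_iE_{v_i}\to B$. Tensoring with $R$ turns it into the comparison map $\bigoplus_iR(v_i)\to R(w)$.

The cosheaves on $(\cA',\Sigma')$ are thus equivalent to the functors described in the first step.
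\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}(2)]
By Lemma~\ref{lem.finite} we may start from a sketch $(\cA,\Sigma)$ with finite weights and finite-dimensional hom spaces. Form $\cA^+$ by taking the coproduct of $\cA$ with one copy of $k$ for each $\sigma\in\Sigma$, and call the new objects $b_\sigma$. Let $\cJ$ be the coproduct over $\sigma\in\Sigma$ of the linear categories generated by one arrow $j_\sigma\to j'_\sigma$.

Define $f,g:\cA^+\ot\cJ\to\vf$ as follows. For $\sigma:W\to W'$ and $a\in\cA$, let $f(a,-)$ send $j_\sigma\to j'_\sigma$ to $\sigma_a:W(a)\to W'(a)$, and let $f(b_\sigma,-)=0$. Let $g(b_\sigma,-)$ send $j_\sigma\to j'_\sigma$ to $\id_k$, and let all other values of $g$ be zero.

An object of $\cE(f,g)$ consists of $F\in\wh\cA$ and, for each $\sigma:W\to W'$, a vector space $G_\sigma$ with isomorphisms
\[
\theta_\sigma:W\ot_\cA F\to G_\sigma,\qquad\theta'_\sigma:W'\ot_\cA F\to G_\sigma
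\]
such that $\theta'_\sigma\circ(\sigma\ot_\cA F)=\theta_\sigma$. Such data exist exactly when $F$ is a cosheaf, and morphisms between them are the same as morphisms of the presheaves $F$. So $\cE(f,g)\simeq\Cosh(\cA,\Sigma)$.

By Proposition~\ref{prop.factor}, this category is a direct factor of $Z(\wh\cC)$ for $\cC=\cC(f,g)$. By construction, $\cC$ has finite-dimensional hom spaces and $\mathrm{End}(\one)=k$.
\end{proof}

\begin{remark}
Locally presentable linear categories are the localizations of the categories $\Fun(\cA,\ve)$ at sets $\Sigma$ of morphisms. The cocontinuous linear functors from such a localization to $\ve$ form $\Cosh(\cA,\Sigma)$. So categories of cosheaves are exactly the linear duals of locally presentable categories in the sense of~\cite{BCJF}. In these terms, every $Z(\wh\cC)$ is a linear dual, and every linear dual is a direct factor of some $Z(\wh\cC)$.
\end{remark}

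\begin{thebibliography}{99}
\bibitem{BCJF} M. Brandenburg, A. Chirvasitu and T. Johnson-Freyd, \emph{Reflexivity and dualizability in categorified linear algebra}, arXiv:1409.5934.
\bibitem{Day} B. Day, \emph{Association schemes, classical RCFT's, and centres of monoidal functor categories}, arXiv:math/0702208.
\bibitem{DPS} B. Day, E. Panchadcharam and R. Street, \emph{Lax braidings and the lax centre}, Contemp. Math. 441 (2007).
\bibitem{DS} B. Day and R. Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. 431 (2007).
\bibitem{DSS} C. Douglas, C. Schommer-Pries and N. Snyder, \emph{The balanced tensor product of module categories}, arXiv:1406.4204.
\bibitem{HK} L. Hardiman and A. King, \emph{Decomposing the tube category}, arXiv:1806.01800.
\bibitem{IK} G. B. Im and G. M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra 43 (1986) 75--88.
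\bibitem{Kel} G. M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, Repr. Theory Appl. Categ. 10 (2005).
\bibitem{Lan} T. Lan, \emph{Tube category, tensor renormalization and topological holography}, arXiv:2412.07198.
\bibitem{LF} I. L\'opez Franco, \emph{Hopf modules for autonomous pseudomonoids and the monoidal centre}, arXiv:0710.3853.
\bibitem{Ocn} A. Ocneanu, \emph{Chirality for operator algebras}, in Subfactors (Kyuzeso, 1993), World Scientific (1994).
\bibitem{PS} C. Pastro and R. Street, \emph{Doubles for monoidal categories}, Theory Appl. Categ. 21 (2008) 61--75, arXiv:0711.1859.
\bibitem{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, \emph{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, arXiv:1511.07329.
\bibitem{Str} M. Stroi\'nski, \emph{Module categories, internal bimodules and Tambara modules}, arXiv:2210.13443.
\bibitem{Tam} D. Tambara, \emph{Distributors on a tensor category}, Hokkaido Math. J. 35 (2006) 379--425.
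\bibitem{YBWL} G. Yue, A. Bai, L. Wu and T. Lan, \emph{Pro-tensor network}, arXiv:2605.06661.
\end{thebibliography}

\end{document}
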